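\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vn}{\mathbf{n}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{Exact sizes of multiply constant-weight codes of large length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiply constant-weight codes (MCWCs) arise in the design of physically unclonable functions. Wang, Wei, Shangguan and Ge found the maximum size of an MCWC of total weight $W$ and distance $2W-2$ when all parts have the same large length and this length lies in one residue class. They also found it for weights $(2,2)$, with finitely many possible exceptions. We first determine this maximum for all weights and all sufficiently large lengths, with no condition on their residues or ratios. This proves, with no error term, the MCWC case of a conjecture of Chee {\sl et al.} We then consider $m$ parts of length $n$ and weight $w$. We determine the maximum size for all large $n$ whenever the distance exceeds $2m(w-1)$, and for every distance we characterize the large $n$ for which the counting bound is attained. Finally, we settle seven of the sixteen lengths listed as open for weights $(2,2)$.
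\end{abstract}

\section{Introduction}
A physically unclonable function (PUF) authenticates a device through the random variations of its own hardware \cite{Pappu}. For a Loop PUF to respond reliably, its binary challenges should be far apart and have prescribed weights on several groups of coordinates. This requirement leads to multiply constant-weight codes (MCWCs) \cite{Chee14}. They include constant-weight and doubly constant-weight codes \cite{Johnson}, and design theorists know them as generalized packings \cite{BB}. The basic problem is to find the largest size $T(w_1,n_1;\ldots;w_m,n_m;d)$ of a binary code of distance $d$ whose words have weight $w_i$ on the $i$-th part, of length $n_i$. We put $W=\sum_i w_i$, and write $M(m,n,d,w)$ for this size when all $n_i=n$ and all $w_i=w$.

For fixed weights and distance, Chee, Kiah, Zhang and Zhang \cite{CKZZ} determined $T$ up to a factor $1+o(1)$ when the lengths grow proportionally. Exact values for general weights are much scarcer. Reed--Solomon codes give $M(m,n,d,w)$ when $d>2m(w-1)$ and $n/w$ is a large prime power \cite{Chee14}. Chee {\sl et al.} \cite{CGKLZZ} found $M(m,n,2mw-2,w)$ for large $n\equiv1\pmod{w^2}$, and conjectured that it equals $\lfloor\frac nw\lfloor\frac nw\rfloor\rfloor-O(1)$ for all $n$. Wang, Wei, Shangguan and Ge \cite[Theorem V.3]{WWSG} allowed unequal weights $w_1\ge\cdots\ge w_m$. They found $T(w_1,n;\ldots;w_m,n;2W-2)$ for large $n$ congruent to $1$ modulo $w_1(w_1-1)$ if $w_1>w_2$, and modulo $w_1^2$ otherwise. For unequal lengths they determined $T(2,n_1;2,n_2;6)$, listing sixteen values of $n_1$ as open \cite[Theorem VI.13]{WWSG}. Related questions for nonbinary codes are studied in \cite{LS,WLS}.

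This paper proves the following results.
\begin{itemize}
\item For any fixed weights and \emph{all} sufficiently large $n_1,\ldots,n_m$,
\[
T(w_1,n_1;\ldots;w_m,n_m;2W-2)=\min\left\{\min_{i\ne j}\fl{\frac{n_i}{w_i}\fl{\frac{n_j}{w_j}}},\ \min_{i:\,w_i\ge2}\left(\fl{\frac{n_i}{w_i}\fl{\frac{n_i-1}{w_i-1}}}-\theta_i\right)\right\},
\]
where $\theta_i\in\{0,1\}$ is explicit (Theorem~\ref{main}). This contains \cite[Theorem V.3]{WWSG}, extends the formula of \cite[Theorem VI.13]{WWSG} to all weights for large lengths, and proves the above conjecture with error zero.
\item We obtain exact values at smaller distances. The iterated Johnson bound equals $M(m,n,d,w)$ for all large $n$ whenever $d>2m(w-1)$ (Theorem~\ref{iterated}). For every distance, we determine which large $n$ attain the counting bound (Theorem~\ref{alld}).
\item We remove $23,31,47,53,59,175$ and $191$ from the list of open values in \cite{WWSG} (Theorem~\ref{four}).
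\end{itemize}
The results for large lengths rest on a decomposition theorem of Keevash \cite{K2,K3}, and we obtain no explicit thresholds. The plan of deleting a sparse leave and decomposing the rest is the one used by Caro and Yuster \cite{CY} for ordinary packings; see also \cite{CCLW}.

Section II fixes the notation and states the tools. Section III gives the upper bounds. Section IV reduces the construction of a code to that of a leave, and Section V builds the leaves. Section VI treats total weight four, and Section VII concludes.

\section{Definitions and Notations}
\subsection{Multiply Constant-weight Codes}
Let $X$ be the disjoint union of \emph{parts} $X_1,\ldots,X_m$ with $|X_i|=n_i$. Put $\vn=(n_1,\ldots,n_m)$ and $\vw=(w_1,\ldots,w_m)$, where all $w_i\ge1$. The \emph{type} of $S\subseteq X$ is $\tau(S)=(|S\cap X_i|)_{i}$, and a \emph{block} is a set of type $\vw$. Vectors are compared coordinatewise, $\ve_i$ is the $i$-th unit vector, and $\binom{\vn}{\vs}=\prod_i\binom{n_i}{s_i}$.

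We identify codewords with their supports. An MCWC of distance $2(W-t+1)$ is then a family of blocks covering every $t$-set at most once. We call it a code of \emph{strength} $t$ and denote its largest size by $T_t(\vn,\vw)$. Strength one is trivial, so we assume $2\le t\le W$. Let
\[
\TT=\Big\{\vt\in\bbZ^m:\ \mathbf 0\le\vt\le\vw,\ \sum_i t_i=t\Big\}
\]
be the set of types of the $t$-subsets of a block.

\subsection{Design Theory}
A \emph{partial transversal} of $X_1,\ldots,X_k$ is a subset of their union with at most one point in each part. It is a \emph{transversal} if it has $k$ points. If all these parts have size $n$, an \emph{orthogonal array} OA$(j,k,n)$ is a family of transversals that covers each partial transversal of size $j$ exactly once. For group divisible designs (GDDs) and transversal designs (TDs) we follow \cite{CD}.

The next result is the existence of frame self-orthogonal Latin squares of type $2^u3^1$, in the form we need.

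\begin{thm}[\cite{XZ}]\label{sols}
Let $u\ge4$, and partition a set $Q$ into $u$ holes of size $2$ and one of size $3$. There is a set of $|Q|^2-4u-9$ quadruples over $Q$ in which any two coordinates show every ordered pair of elements from different holes exactly once.
\end{thm}

We also use two standard consequences of the Gale--Ryser and Erd\H{o}s--Gallai theorems.

\begin{lem}\label{degrees}
\begin{enumerate}
\item Two sequences of nonnegative integers with the same sum $E$ and with maxima $\Delta,\Delta'$ are the degree sequences of the two sides of a simple bipartite graph if $E\ge\Delta\Delta'$.
\item A sequence of nonnegative integers with even sum $E$ and maximum $\Delta$ is the degree sequence of a simple graph if $E\ge\Delta(\Delta+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume $E>0$ and order the sequences decreasingly. In 1) we need $\sum_{i\le k}d_i\le\sum_j\min(k,d'_j)$ for all $k$. The right side is $E$ if $k\ge\Delta'$, and is at least $kE/\Delta'\ge k\Delta$ otherwise. In 2) we need $\sum_{i\le k}d_i\le k(k-1)+\sum_{i>k}\min(k,d_i)$. This is clear if $k>\Delta$. Otherwise the right side is at least $k(k-1)+\frac k\Delta(E-k\Delta)\ge k\Delta$.
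\end{proof}

\subsection{Decomposition of Partite Hypergraphs}
Let $H$ be a $t$-uniform hypergraph on $q$ vertices, divided into parts $P_1,\ldots,P_m$, and let $I$ be the set of types of its edges. Let $G$ be a $t$-uniform hypergraph on $X$ whose edges have types in $I$. An \emph{$H$-decomposition} of $G$ is a partition of its edges into copies of $H$, each having $P_i$ inside $X_i$ for all $i$.

Write $G_\vt(S)$ for the number of edges of type $\vt$ containing $S$, and call $(G_\vt(S))_{\vt\in I}$ the \emph{degree vector} of $S$. Degree vectors in $H$ are defined in the same way. We say that $G$ is \emph{$H$-divisible} if the degree vector of every $S\subseteq X$ is an integer combination of degree vectors of sets of type $\tau(S)$ in $H$. Put $d_\vt(G)=G_\vt(\emptyset)/\binom{\vn}{\vt}$. We say that $G$ is \emph{$(c,h)$-typical} if, for all $j$, all $s\le h$ and all distinct $(t-1)$-sets $f_1,\ldots,f_s$,
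\begin{equation}\label{typ}
|\{y\in X_j: f_k\cup\{y\}\in G\text{ for all }k\}|=(1\pm sc)\,n_j\prod_{k=1}^s d_{\tau(f_k)+\ve_j}(G).
\end{equation}

\begin{thm}[Keevash {\cite[Theorem 3.2]{K3}}, a case of {\cite[Theorem 7.8]{K2}}]\label{keevash}
Let $h=2^{50q^3}$. For every $\delta>0$ there are $c>0$ and $n_0$, depending only on $q$ and $\delta$, with the following property. If $n\ge n_0$, $n/h\le n_i\le n$ for all $i$, $d_\vt(G)>\delta$ for all $\vt\in I$, and $G$ is $H$-divisible and $(c,h)$-typical, then $G$ has an $H$-decomposition.
\end{thm}

\section{Upper Bounds}
The bounds in this section are known \cite{Johnson,Chee14,BB}, and the correction $\theta_i$ goes back to Hanani \cite{Hanani}. Their proofs are short, so we include them.

For $w_i\ge2$, let $\theta_i=1$ if $(w_i-1)\mid(n_i-1)$ and $w_i(w_i-1)\nmid n_i(n_i-1)$, and let $\theta_i=0$ otherwise. Define
\[
B_{ij}=\fl{\frac{n_i}{w_i}\fl{\frac{n_j}{w_j}}}\quad(i\ne j),\qquad
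B_{ii}=\fl{\frac{n_i}{w_i}\fl{\frac{n_i-1}{w_i-1}}}-\theta_i,\qquad
B(\vn,\vw)=\min_{i,j}B_{ij},
\]
with $B_{ii}=\infty$ when $w_i=1$. Given $n$ and $w$, define also $J_0=1$ and $J_j=\fl{nJ_{j-1}/w}$ for $j\ge1$.

\begin{prop}\label{upper}
\begin{enumerate}
\item For $\vt\in\TT$, a code of strength $t$ has at most $\binom{\vn}{\vt}/\binom{\vw}{\vt}$ blocks, with equality exactly when it covers every set of type $\vt$.
\item If $n_i=n$ and $w_i=w$ for $1\le i\le t$, then $T_t(\vn,\vw)\le J_t$.
\item $T_2(\vn,\vw)\le B(\vn,\vw)$.
\end{enumerate}
\end{prop}
\begin{proof}
Part 1) follows by counting sets of type $\vt$. For 2), induction on $j$ and double counting show that a transversal of $X_1,\ldots,X_{t-j}$ lies in at most $J_j$ blocks.

For 3), consider a code with $b$ blocks. A point of $X_i$ lies in at most $\fl{n_j/w_j}$ blocks for each $j\ne i$, and in at most $\fl{(n_i-1)/(w_i-1)}$ blocks if $w_i\ge2$. Summing over $X_i$ gives the bounds without $\theta_i$. If $\theta_i=1$, the uncovered pairs in $X_i$ form a nonempty graph whose degrees are multiples of $w_i-1$. It has at least $w_i$ nonisolated vertices, so $n_i(n_i-1)-bw_i(w_i-1)\ge w_i(w_i-1)$. Hence $b\le B_{ii}$.
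\end{proof}

\section{Codes from Hypergraph Decompositions}
An optimal code covers almost all $t$-sets of certain types and only a fraction of the others. We show that the latter types impose no arithmetic condition. For $t=2$, auxiliary one-edge digraphs serve this purpose in \cite{CGKLZZ,WWSG}. We adapt that idea by adding isolated edges to a union of many cliques.

\begin{prop}\label{reduction}
Fix $\vw$, $t$ and $\gamma\in(0,1)$. There is $\epsilon=\epsilon(\gamma)\in(0,\gamma)$ such that the following holds when $n$ is sufficiently large and $n/(4W^4)\le n_i\le n$ for all $i$. Let $b$ be an integer, let $\emptyset\ne\TT_0\subseteq\TT$, and partition the sets with types in $\TT_0$ into two families $G$ and $L$. Suppose that
\begin{enumerate}
\item[(a)] $b\binom{\vw}{\vt}\le(1-\gamma)\binom{\vn}{\vt}$ for all $\vt\in\TT\setminus\TT_0$;
\item[(b)] every $(t-1)$-set lies in at most $\epsilon n$ members of $L$;
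\item[(c)] there are integers $r(S)$ for $|S|<t$, with $r(\emptyset)=b$, such that
\[
G_\vt(S)=r(S)\binom{\vw-\tau(S)}{\vt-\tau(S)}\quad\text{whenever }\vt\in\TT_0\text{ and }\vt\ge\tau(S).
\]
\end{enumerate}
Then some code of strength $t$ and size $b$ covers every member of $G$ and no member of $L$.
\end{prop}

\begin{proof}
Let $\ell=\lceil1/\gamma\rceil$. Let $H$ be the vertex-disjoint union of $\ell$ complete $t$-uniform hypergraphs on sets of type $\vw$, and of one isolated edge of each type in $\TT\setminus\TT_0$. Its set of edge types is $\TT$, and the constant $h$ of Theorem~\ref{keevash} exceeds $4W^4$. Constants implied by $O(\cdot)$ below do not depend on $\epsilon$ or $n$.

By (b), $d_\vt(G)=1-O(\epsilon)$ for $\vt\in\TT_0$. For small $\epsilon$, (c) then shows that $b/n^t$ is at least a positive constant independent of $\epsilon$.

Write $b=\ell b'+b''$ with $0\le b''<\ell$. Choose $b''$ disjoint blocks containing no member of $L$. This can be done one point at a time, since at most $\ell W+2^W\epsilon n$ points are forbidden at each step. Let $R$ be the family of $t$-subsets of these blocks. We form $G'$ from $G\setminus R$ by adding, for each $\vt\in\TT\setminus\TT_0$, exactly
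\[
N_\vt=b'\left(\ell\binom{\vw}{\vt}+1\right)\le(1-\gamma^2)\binom{\vn}{\vt}
\]
sets of type $\vt$ outside $R$. All densities $d_\vt(G')$ with $\vt\in\TT$ then exceed a constant $\delta>0$ independent of $\epsilon$.

We first choose the added sets so that $G'$ is typical. Take each available set of type $\vt$ independently, with the probability $p_\vt$ that makes the expected number equal to $N_\vt$. An integer mean of a binomial distribution is also its mode. So all these numbers are exactly right with probability at least $n^{-O(1)}$.

Fix $j,f_1,\ldots,f_s$ as in \eqref{typ}, and put $\vt_k=\tau(f_k)+\ve_j$. If some $\vt_k\notin\TT$, both sides of \eqref{typ} vanish. Otherwise discard the $O(\epsilon n)$ points $y\in X_j$ for which $y\in f_k$ or $f_k\cup\{y\}\in L\cup R$ for some $k$. For the remaining points, distinct pairs $(k,y)$ give distinct sets $f_k\cup\{y\}$. The number of these points counted in \eqref{typ} is therefore binomial, with success probability $\prod_{k:\,\vt_k\notin\TT_0}p_{\vt_k}$. By Chernoff's bound, the probability that it differs from its mean by more than $\epsilon n$ is exponentially small in $n$. There are only $n^{O(1)}$ choices of $j,f_1,\ldots,f_s$. Hence some outcome has the exact sizes $N_\vt$ and makes every count equal to $n_j\prod_kd_{\vt_k}(G')+O(\epsilon n)$. For small $\epsilon$, this $G'$ is $(c,h)$-typical with $c$ as in Theorem~\ref{keevash}.

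Next we check divisibility. The degree vector of $\emptyset$ in $G'$ is $b'$ times that of $\emptyset$ in $H$. Let $S\ne\emptyset$ have type $\vs$. We may assume that $\vs\le\vt$ for some $\vt\in\TT$, as otherwise its degree vector is zero. Let $\mathbf a$ be the degree vector of a set of type $\vs$ inside a clique of $H$. Its entries are $\binom{\vw-\vs}{\vt-\vs}$ for $\vt\ge\vs$ and zero elsewhere.

On the coordinates in $\TT_0$, the degree vector of $S$ in $G'$ is an integer multiple of $\mathbf a$. This is trivial if $|S|=t$. If $|S|<t$, the multiplier is $r(S)$ minus the number of chosen blocks containing $S$. After subtracting this multiple of $\mathbf a$, we are left with a vector supported on the types $\vt\notin\TT_0$ with $\vt\ge\vs$. The unit vector at such a $\vt$ is the degree vector of a subset of type $\vs$ of the isolated edge of type $\vt$. Thus $G'$ is $H$-divisible.

Theorem~\ref{keevash} now decomposes $G'$ into $b'$ copies of $H$. Their $\ell b'$ cliques and the $b''$ chosen blocks form the required code.
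\end{proof}

Taking all weights equal to $1$, $\TT_0=\TT$ and $L=\emptyset$ recovers the known fact that an OA$(j,k,n)$ exists for fixed $j\le k$ and all large $n$. (The cases $j=0,1$ are trivial.)

\section{Three Infinite Classes of Optimal Codes}
\subsection{Optimal MCWCs with Distance $2W-2$}
We begin with lengths of comparable size.

\begin{lem}\label{bounded}
If $n$ is sufficiently large and $n/(4W^4)\le n_i\le n$ for all $i$, then $T_2(\vn,\vw)\ge B(\vn,\vw)$.
\end{lem}
\begin{proof}
Let $b=B(\vn,\vw)$ and $\lambda_\vt=1-b\binom{\vw}{\vt}/\binom{\vn}{\vt}$ for $\vt\in\TT$. These numbers are nonnegative, and the least of them is $O(1/n)$. Put $\gamma_0=1/4$ and $\gamma_{k+1}=\epsilon(\gamma_k)/(2m)$. For some $k\le|\TT|$, no $\lambda_\vt$ lies in $(\gamma_{k+1},\gamma_k)$. Then $\TT_0=\{\vt:\lambda_\vt\le\gamma_{k+1}\}$ is nonempty, and condition (a) of Proposition~\ref{reduction} holds with $\gamma=\gamma_k$.

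For $x\in X_i$ choose $r(x)\in\{\fl{w_ib/n_i},\lceil w_ib/n_i\rceil\}$ so that $\sum_{x\in X_i}r(x)=w_ib$, and put
\[
\ell_j(x)=n_j-w_jr(x)\quad(j\ne i),\qquad \ell_i(x)=n_i-1-(w_i-1)r(x).
\]
These integers are nonnegative because $b\le B_{ij}$. For every $\vt=\ve_i+\ve_j\in\TT_0$ we construct a simple graph with edges of type $\vt$, in which $x\in X_i$ has degree $\ell_j(x)$ and $y\in X_j$ has degree $\ell_i(y)$.

Suppose first that $i\ne j$. Both sequences have sum $E=n_in_j-w_iw_jb\le n_in_j/4$, and we may assume $E>0$. Their maxima satisfy $\Delta\le E/n_i+w_j$ and $\Delta'\le E/n_j+w_i$. If $E\ge\min(n_i,n_j)$, then
\begin{equation}\label{est}
\Delta\Delta'\le E\left(\frac14+\frac W{n_i}+\frac W{n_j}\right)+W^2\le E .
\end{equation}
If $E<\min(n_i,n_j)$, both sequences contain a zero. Then $w_j\mid n_j$, $w_i\mid n_i$, $\Delta=w_j$ and $\Delta'=w_i$, so $E$ is a positive multiple of $\Delta\Delta'$. In either case Lemma~\ref{degrees} gives the graph.

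Suppose next that $i=j$, so that $w_i\ge2$. The sum $E=n_i(n_i-1)-w_i(w_i-1)b$ is even, and again we may assume $E>0$. If $E\ge n_i$, then $\Delta+1\le E/n_i+w_i$, and the estimate \eqref{est} gives $\Delta(\Delta+1)\le E$. If $E<n_i$, some term is zero, so $(w_i-1)\mid(n_i-1)$ and $\Delta=w_i-1$. When $\theta_i=0$, $E$ is a positive multiple of $w_i(w_i-1)$. When $\theta_i=1$, the inequality $b\le B_{ii}$ gives $E\ge w_i(w_i-1)$. So Lemma~\ref{degrees} applies again.

Let $L$ be the union of these graphs. Its maximum degree is at most $m(\gamma_{k+1}n+W)\le\epsilon(\gamma_k)n$, which is (b). Condition (c) holds by the choice of the degrees. Proposition~\ref{reduction} gives a code of size $b$.
\end{proof}

Removing the restriction on the ratios gives our main theorem.

\begin{thm}\label{main}
Let $w_1,\ldots,w_m$ be positive integers with sum $W\ge2$. There is $n_0$ such that
\[
T(w_1,n_1;\ldots;w_m,n_m;2W-2)=B(\vn,\vw)\qquad\text{for all }n_1,\ldots,n_m\ge n_0 .
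\]
\end{thm}
\begin{proof}
By Proposition~\ref{upper} only the lower bound is needed, and by Lemma~\ref{bounded} we may assume $m\ge2$. Order the parts so that $n_1\le\cdots\le n_m$, and put $K=2W^2$. As $n_0\to\infty$,
\begin{equation}\label{crude}
B_{ij}\ge(1-o(1))\,n_in_j/W^2\qquad\text{for all }i,j .
\end{equation}

Suppose that $w_1\ge2$ or $n_1\ge n_2/K$. Put $N=n_1$ if $w_1\ge2$, and $N=n_2$ otherwise. Then $B(\vn,\vw)\le n_1N$. Shorten every part longer than $KN$ to length $KN$. By \eqref{crude}, each $B_{ij}$ that changes is still at least $n_1N$, so the minimum does not decrease. The ratios of the new lengths are at most $K^2=4W^4$, and Lemma~\ref{bounded} gives the required code.

Now suppose that $w_1=1$ and $n_1<n_2/K$. Let $R=\min_{j\ge2}\fl{n_j/w_j}\le n_2$, and lengthen the first part to $n_1'=\lceil n_2/K\rceil$. For the new lengths we have $B_{1j},B_{j1}\ge n_1'R$ for all $j$, and \eqref{crude} gives $B_{ij}\ge n_1'n_2\ge n_1'R$ for $i,j\ge2$. By the previous case there is a code of size $n_1'R$. Each point of its first part lies in at most $R$ blocks, hence in exactly $R$. The blocks through $n_1$ of these points form a code with the original lengths. Its size is $n_1R\ge B(\vn,\vw)$.
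\end{proof}

\begin{rem}
The case $m=1$ is due to Caro and Yuster \cite{CY}. For $m\ge2$, equal lengths and $w_1\ge\cdots\ge w_m$, the formula reduces to $\min\{B_{11},B_{21}\}$. In the residue classes of \cite[Theorem V.3]{WWSG} it gives the values found there. For equal weights it gives $M(m,n,2mw-2,w)=\lfloor\frac nw\lfloor\frac nw\rfloor\rfloor$ for every large $n$, which proves the MCWC case of the conjecture in \cite{CGKLZZ}.
\end{rem}

\subsection{Optimal MCWCs Meeting the Iterated Johnson Bound}
For higher strength the leave is a hypergraph, and the following lemma takes the place of Lemma~\ref{degrees}. Its last step uses the octahedral trades familiar from the theory of integral designs \cite{GJ}.

\begin{lem}\label{leave}
Fix integers $t\ge2$ and $\rho,\mu_0\ge1$, and let $n$ be sufficiently large. Let $Z$ be an OA$(t-2,t,n)$ on $X_1,\ldots,X_t$, and let $\mu:Z\to\{0,\ldots,\mu_0\}$. There is a set of transversals in which each partial transversal $S$ of size $t-1$ is covered exactly $\rho+\sum_{z\in Z,\,z\supseteq S}\mu(z)$ times.
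\end{lem}
\begin{proof}
Identify $X_1$ with $\bbZ_n$. Let $\kappa>\mu_0$ be a power of $2$, and put $C=2\kappa(\kappa+1)^t$. We first enlarge each $z\in Z$ to a \emph{box} $Q_z$ with $\kappa$ points in every part, so that
\begin{enumerate}
\item[(i)] no partial transversal of size $t-1$ lies in two boxes;
\item[(ii)] each partial transversal of size $j\le t-2$ lies in at most $C^jn^{t-2-j}$ boxes;
\item[(iii)] no two points of $Q_z\cap X_1$ differ by one of $1,\ldots,\rho-1$.
\end{enumerate}
These conditions hold when $Q_z=z$ for all $z$, and we add one point at a time. Adding $y\in X_i$ to $Q_z$ can violate (i) or (ii) only at a set $f\cup\{y\}$, where $f$ is one of the at most $(\kappa+1)^t$ partial transversals in $Q_z\setminus X_i$. If $|f|=j-1\le t-3$, the boxes containing $f$ have at most $\kappa C^{j-1}n^{t-1-j}$ incidences with $X_i$. Hence $f\cup\{y\}$ has reached its limit in (ii) for at most $\kappa n/C$ points $y$. If $|f|=t-2$, then $f\cup\{y\}$ already lies in a box for at most $\kappa C^{t-2}$ points $y$. Condition (iii) and the requirement $y\notin Q_z$ exclude $O(1)$ more points. In all, at most $n/2+O(1)$ points are excluded, so the boxes can be completed.

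Next we cover exactly once each partial transversal of size $t-1$ lying in no box, using transversals that cover no other such set of size $t-1$. For $t=2$, take a perfect matching on the points outside the single box. For $t\ge3$, apply Proposition~\ref{reduction} with all weights $1$, strength $t-1$ and $\TT_0=\TT$. Condition (b) follows from (ii), and (c) holds with
\[
r(S)=n^{t-1-|S|}-\kappa^{t-1-|S|}\,|\{z:S\subseteq Q_z\}| .
\]
Now label each $Q_z\cap X_i$ bijectively by $\mathbb F_\kappa$, giving the point of $z$ the label $0$. Add all transversals inside $Q_z$ whose labels sum to zero. The result is an OA$(t-1,t,n)$, say $\Lambda$.

Translating the $X_1$-coordinate of $\Lambda$ by $0,1,\ldots,\rho-1$ gives $\rho$ disjoint orthogonal arrays. Their union $L$ covers every partial transversal of size $t-1$ exactly $\rho$ times. A transversal inside $Q_z$ agrees outside $X_1$ with a unique member of $\Lambda$, and that member also lies inside $Q_z$. By (iii), such a transversal therefore belongs to $L$ if and only if its labels sum to zero.

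For each $z$ choose $\mu(z)$ distinct nonzero elements $\delta\in\mathbb F_\kappa$. For each of them, consider the $2^t$ transversals inside $Q_z$ with labels in $\{0,\delta\}$. Insert into $L$ those with an odd number of labels $\delta$, and delete those with a positive even number. By (i), and since the elements $\delta$ are distinct, no transversal is affected twice. A partial transversal of size $t-1$ with labels in $\{0,\delta\}$ lies in one odd and one even transversal. Its count is thus unchanged unless the even one is $z$, in which case it rises by one. This gives the required set.
\end{proof}

\begin{thm}\label{iterated}
Let $2\le t\le m$, and suppose that $w=w_1=\cdots=w_t\ge w_{t+1}\ge\cdots\ge w_m$. For all sufficiently large $n$,
\[
T(w_1,n;\ldots;w_m,n;2(W-t+1))=J_t=\fl{\frac nw\fl{\frac nw\cdots\fl{\frac nw}\cdots}}\qquad(t\text{ floors}).
\]
In particular, $M(m,n,2(mw-t+1),w)=J_t$ for all $t\le m$ and all large $n$.
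\end{thm}
\begin{proof}
The upper bound is in Proposition~\ref{upper}. Let $X_1,\ldots,X_k$ be the parts of weight $w$, and let $\TT_0$ consist of the types of their partial transversals of size $t$. We apply Proposition~\ref{reduction} with $b=J_t\le(n/w)^t$.

The ratio $\binom{\vw}{\vt}/\binom{\vn}{\vt}$ is a product of $t$ factors $(w_i-a)/(n-a)\le w/n$. If $\vt\notin\TT_0$, one of them is at most $(w-1)/(n-1)$. So (a) holds with $\gamma=1/(2w)$. If $w\mid n$, we finish by taking $L=\emptyset$ and $r(S)=(n/w)^{t-|S|}$. Assume then that $w\nmid n$, and put
\[
\rho_j=nJ_{t-j-1}-wJ_{t-j}\in\{0,\ldots,w-1\}\qquad(0\le j\le t-1).
\]
Note that $\rho_{t-1}\ge1$.

Take an OA$(t-2,k+t-2,n)$ and fix a point in each of its last $t-2$ parts. For $0\le i\le t-2$, keep the members containing the last $t-2-i$ fixed points and restrict them to $X_1,\ldots,X_k$. This gives nested families $A_0\subseteq\cdots\subseteq A_{t-2}$, where $A_i$ is an OA$(i,k,n)$. Let $a_i(S)$ be the number of members of $A_i$ containing $S$. For a partial transversal $S$ of $X_1,\ldots,X_k$ of size $j\le t-1$, define
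\[
r(S)=J_{t-j}-\sum_{i<j}\rho_iw^{j-1-i}a_i(S).
\]
Then $r(\emptyset)=J_t$. Let $X_l$, with $l\le k$, be a part that $S$ misses. If $j\le t-2$, then $a_j(S)=1$, and hence
\begin{equation}\label{rec}
\sum_{y\in X_l}r(S\cup\{y\})=nJ_{t-j-1}-\rho_j-\sum_{i<j}\rho_iw^{j-i}a_i(S)=w\,r(S).
\end{equation}

For $z\in A_{t-2}$ put $\mu(z)=\sum_{i:\,z\in A_i}\rho_iw^{t-1-i}<w^t$. For every choice of $t$ of the $k$ parts, apply Lemma~\ref{leave} to the restriction of $A_{t-2}$ to those parts, with this $\mu$ and with $\rho=\rho_{t-1}$. Let $L$ be the union of the resulting sets, and let $G$ consist of the other sets with types in $\TT_0$. Every $(t-1)$-set lies in $O(1)$ members of $L$, so (b) holds. If $|S|=t-1$, the number of $y\in X_l$ with $S\cup\{y\}\in G$ is
\[
n-\rho_{t-1}-\sum_{i\le t-2}\rho_iw^{t-1-i}a_i(S)=w\,r(S).
\]
Downward induction on $|S|$, using \eqref{rec}, now gives $G_\vt(S)=w^{t-|S|}r(S)$ whenever $\tau(S)\le\vt\in\TT_0$ and $|S|<t$. This is (c).
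\end{proof}

\subsection{Optimal MCWCs with Arbitrary Distance}
Let all lengths equal $n$ and all weights equal $w$. Call $\vt\in\TT$ \emph{balanced} if its entries differ by at most one. The bound $U=\binom{\vn}{\vt}/\binom{\vw}{\vt}$ of Proposition~\ref{upper} is the same for all balanced $\vt$.

\begin{thm}\label{alld}
Fix $m$, $w$ and $2\le t\le mw$. For sufficiently large $n$, we have $M(m,n,2(mw-t+1),w)=U$ if and only if
\begin{equation}\label{div}
\binom{w-i}{j-i}\ \Big|\ \binom{n-i}{j-i}\qquad\text{for }j\in\{\fl{t/m},\lceil t/m\rceil\}\text{ and }0\le i\le j .
\end{equation}
\end{thm}
\begin{proof}
A code of size $U$ covers every set of balanced type. Take a balanced $\vt$ with $t_1=j$. A set of type $(i,t_2,\ldots,t_m)$ then lies in exactly $\binom{n-i}{j-i}/\binom{w-i}{j-i}$ blocks, so \eqref{div} is necessary.

Conversely, assume \eqref{div}. Apply Proposition~\ref{reduction} with $b=U$, $L=\emptyset$ and $\TT_0$ the set of balanced types. If $t_i\ge t_j+2$, moving a unit from $t_i$ to $t_j$ multiplies $\binom{\vw}{\vt}/\binom{\vn}{\vt}$ by a factor tending to $(w-t_j)/(w-t_i+1)\ge w/(w-1)$. Finitely many such moves make any type balanced, so (a) holds with $\gamma=1/(2w)$. For $S$ of type $\vs\le\vt\in\TT_0$, condition (c) asks that
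\[
r(S)=\binom{\vn-\vs}{\vt-\vs}\Big/\binom{\vw-\vs}{\vt-\vs}=U\binom{\vw}{\vs}\Big/\binom{\vn}{\vs}.
\]
The first expression is an integer by \eqref{div}, and the second does not depend on $\vt$.
\end{proof}

Condition \eqref{div} holds for every $t$ when $n\equiv w\pmod{w!}$. The case $m=1$ of Theorem~\ref{alld} is Keevash's existence theorem for Steiner systems \cite{K1}.

\section{Optimal MCWCs with Weight Four}
Let $n_1,n_2$ be odd with $n_1\le n_2\le2n_1-1$. Theorem VI.13 of \cite{WWSG} states that
\begin{equation}\label{w4}
T(2,n_1;2,n_2;6)=\fl{n_2(n_1-1)/4},
\end{equation}
unless $(n_1,n_2)=(5,7)$ or, possibly,
\[
n_1\in\{23,27,31,35,39,45,47,53,55,57,59,65,67,165,175,191\}.
\]
The entry $165$ appears to stand for $167$, since \cite[Lemma VI.12]{WWSG} covers the former and not the latter. We therefore treat $167$ as well. The right side of \eqref{w4} is $B_{21}$, so only constructions are needed.

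\subsection{A Construction over Prime Fields}
Let $v=2p+1\ge17$ be prime and $X_1=\bbZ_v$. The part $X_2$ consists of \emph{cyclic colors} $c_\sigma$, $\sigma\in\bbZ_v$, and some \emph{extra colors}. A block is an edge on $\bbZ_v$ carrying two colors. Distance six means that no edge is repeated, no pair of colors is repeated, and the edges of each color form a matching.

\begin{lem}\label{unit}
For each nonzero $u\in\bbZ_v$ and each $i\in\{0,1,2\}$ there is a code $D_i(u)$ of distance six, with $v+ip$ blocks and $2i$ extra colors, such that:
\begin{enumerate}
\item every edge has difference $\pm u$ or $\pm3u$;
\item if $x$ and $c_\sigma$ lie in a block, then $\sigma-2x\in\{\pm u,\pm3u\}$;
\item if $c_\sigma$ and $c_{\sigma'}$ are the two colors of a block, then either $\sigma-\sigma'=\pm4u$ and $i\le1$, or $\sigma-\sigma'=\pm2u$ and $i\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $u=1$ and then multiply all points and color indices by $u$. Put $s_j=\{j,j+1\}$ and $l_j=\{j-1,j+2\}$. Given $K\subseteq\bbZ_v$, place $c_{2j+1}$ on $s_{j-1}$ and $s_{j+1}$ if $j\in K$, and on $s_j$ and $l_j$ otherwise. Each cyclic color forms a matching, and 1) and 2) hold.

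For $i=0$ take $K=\bbZ_v$. Each $s_j$ carries $c_{2j-1}$ and $c_{2j+3}$, which gives $v$ blocks.

For $i=2$ take $K=\{0\}$. The edge $s_1$ carries $c_1,c_3$, and $s_{-1}$ carries $c_{-1},c_1$. Color the path $s_2,\ldots,s_{v-2}$ alternately with extra colors $\alpha,\beta$, and give both of them to $s_0$, which is disjoint from this path. The edges $l_j$ with $j\ne0$ form a path, which we color alternately with two more extra colors. This gives $v+2p$ blocks.

For $i=1$ write $v=8a-1+2e$ with $0\le e\le3$, so that $a\ge2$. Let the indicator word of $K$ on the positions $0,\ldots,v-1$ be
\[
0\,R_1\,000\,R_2\,000\cdots000\,R_{2a}\,0,
\]
where $e$ of the words $R_k$ equal $111$ and the others equal $1$. The edge $s_j$ carries two cyclic colors exactly when $j$ is one of the $p+1$ even positions. These colors are $c_{2j-1},c_{2j+3}$ if $j\in K$. Otherwise they are $c_{2j+1},c_{2j'+1}$, where $j'=j\pm1\in K$. So these pairs of colors are distinct and satisfy 3).

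The edges with just one cyclic color are the $l_j$ with $j\notin K$, and the $s_j$ for which $j$ is the middle of a run $000$ or an end of a run $111$. Read cyclically, the word has $2a$ runs of zeros, and we assign them the extra colors $\alpha,\beta$ alternately. Give each such $l_j$ the color of the run containing $j$. Give each such $s_j$ the color opposite to that of the run of zeros containing or adjacent to $j$.

Which of these edges meet a point $x$ depends on the letters in the positions $x-2,\ldots,x+1$. Up to reflection, the possibilities are
\[
\begin{array}{c|c|c|c|c}
1001&0001&0010&0011&0111\\\hline
\text{none}&l_{x-2},\,s_{x-1}&l_{x-2},\,l_{x+1}&l_{x-2},\,s_x&l_{x-2},\,s_{x-1}
\end{array}
\]
In each of the last four cases the two edges receive different extra colors, so $\alpha$ and $\beta$ form matchings. The first case occurs only for $x=0$, so there are $2p$ such edges. A cyclic color $c_{2j+1}$ lies on two of them only if $j$ is the middle of $000$ or of $111$. These two edges are then $s_j,l_j$ or $s_{j-1},s_{j+1}$, and again their extra colors differ. We obtain a code with $(p+1)+2p=v+p$ blocks.
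\end{proof}

\subsection{New Values of $T(2,n_1;2,n_2;6)$}
\begin{lem}\label{primes}
Equation \eqref{w4} holds for $n_1\in\{23,31,47,53,59,167,191\}$.
\end{lem}
\begin{proof}
Write $n_1=v=2p+1$ and $n_2=v+2g$, where $0\le g\le p$. The group $\Gamma=\bbZ_v^*/\{\pm1\}$ has order $p$ and is generated by $3$. This is clear when $p$ is prime. In the other cases it follows from
\[
3^3,3^5\equiv27,26\pmod{31},\qquad 3^2,3^{13}\equiv9,30\pmod{53},\qquad 3^5,3^{19}\equiv52,109\pmod{191}.
\]
Let $Y=\{3^{2k}:0\le k<\fl{p/2}\}\subseteq\Gamma$. The pairs $\{u,3u\}$ with $u\in Y$ partition $\Gamma$, except that they miss $u_0=3^{p-1}$ when $p$ is odd.

We have $\langle2\rangle=\langle3^f\rangle$ for a proper divisor $f$ of $p$, and $f$ is odd. Indeed, $p$ is odd unless $v=53$, and there $2=3^{-3}$ and $f=1$. Every coset of $\langle2\rangle$ contains $3^k$ and $3^{k+f}$ for some $0\le k<f$, so no coset lies inside $Y$. Hence we can order $Y$ so that $u$ precedes $2u$ whenever both belong to $Y$.

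Given $0\le g'\le2|Y|$, choose a nonincreasing sequence $(i_u)_{u\in Y}$ in $\{0,1,2\}$ with sum $g'$ and at most one term equal to $1$. Take the union of the codes $D_{i_u}(u)$, using disjoint sets of extra colors. By Lemma~\ref{unit}, blocks from two different codes can share only a pair of cyclic colors. This would require $u'=2u$ in $\Gamma$ with $i_u\le1\le i_{u'}$, which our choice excludes. So the union is a code with $v|Y|+g'p$ blocks and $2g'$ extra colors.

If $p$ is even, take $g'=g$, which gives $n_2p/2$ blocks. If $p$ is odd and $g\ge1$, take $g'=g-1$ and add the path formed by the edges $\{ju_0,(j+1)u_0\}$, $1\le j\le v-1$. Give its $j$-th edge the color $c_{(2j+1)u_0}$, and also color the path alternately with two new extra colors. Since $u_0$ lies in no pair $\{u,3u\}$, this is again a code. It has $(n_2p-1)/2$ blocks.

There remains the case $g=0$ with $p=2u+3$ odd, where $u\ge4$. Regard the quadruples of Theorem~\ref{sols} as blocks on
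\[
X_1=(\{1,2\}\times Q)\cup\{\infty_1\},\qquad X_2=(\{3,4\}\times Q)\cup\{\infty_2\}.
\]
On the points over each hole, together with $\infty_1$ and $\infty_2$, place a code with lengths $(5,5)$ and size $5$, or with lengths $(7,7)$ and size $10$ \cite[Table I]{WWSG}. As the lengths are odd, each of these codes leaves some pair between its parts uncovered, and we let that pair be $\{\infty_1,\infty_2\}$. The total size is $(p^2-4u-9)+5u+10=\fl{vp/2}$.
\end{proof}

\begin{lem}\label{l175}
Equation \eqref{w4} holds for $n_1=175$.
\end{lem}
\begin{proof}
The proof of \cite[Lemma VI.8]{WWSG} establishes \eqref{w4} for $n_1=2N+3$ whenever there is a GDD on $N$ points with block sizes in $\{5,\ldots,9\}$ and group sizes in $\{4,6,8\}$. Truncate one group of a TD$(6,16)$ to two points, and adjoin four new points. On each group of size $16$ together with the new points, place a TD$(5,4)$ having the new points as a group. This gives a $\{5,6\}$-GDD of type $4^{20}6^1$, for which $N=86$.
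\end{proof}

Lemmas~\ref{primes} and~\ref{l175} together yield the following.

\begin{thm}\label{four}
If $n_1\in\{23,31,47,53,59,167,175,191\}$, then $T(2,n_1;2,n_2;6)=\fl{n_2(n_1-1)/4}$ for every odd $n_2$ with $n_1\le n_2\le2n_1-1$.
\end{thm}

\section{Conclusions}
We have determined the largest MCWC of distance $2W-2$ for all weights and all large lengths. At smaller distances, the iterated Johnson bound is exact for every large common length whenever the largest weight occurs at least $t$ times. For equal weights and any distance, the counting bound is attained at large lengths precisely under its divisibility conditions. It would be useful to have explicit thresholds for these results. For weights $(2,2)$, the values $n_1=27,35,39,45,55,57,65,67$ from the list in \cite{WWSG} are not settled here.

\end{document}
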